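\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\begin{document}

\title{Return probability at strong interaction: From Bessel to exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the return probability for Wigner band random matrices in the limit of a large band size. We prove that its decay is at least exponential for every strength $\Delta$ of the interaction. For $\Delta$ much larger than the energy width $\Delta_V$ of the band, we find the whole crossover from the initial stage, which follows a Bessel law and not a Gaussian, to the exponential one. The crossover function does not depend on the band profile and is a Fourier transform of the tritronqu\'ee solution of the first Painlev\'e equation. The crossover time scales as $\Delta^{-1/5}\Delta_V^{-4/5}$, and the golden-rule rate $2\pi\Delta^2/\Delta_V$ is replaced by a constant times $\Delta^{1/5}\Delta_V^{4/5}$. The error bounds hold for all times.
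\end{abstract}
\maketitle

\section{Introduction}

When an isolated system is prepared in an eigenstate of its mean-field Hamiltonian, the residual interaction spreads this state over many others. The simplest measure of the process is the probability $W_0(t)$ of finding the system in the initial state. For a weak interaction it decays exponentially, with the rate $\Gamma_0$ of the Fermi golden rule. For a strong one, Izrailev and Casta\~neda-Mendoza \cite{IC05}, following Ref.~\cite{FI01}, described two stages. A Gaussian decay $\exp(-\Delta^2t^2)$, where $\Delta^2$ is the variance of the strength function, gives way to an exponential one at the time $2\pi/\Delta_V$, which is set by the energy range $\Delta_V$ of the interaction alone. This picture rests on estimates and simulations for the two-body random interaction model and for Wigner band random matrices (WBRM); see also the review \cite{BISZ}. It leaves open the form of the crossover, and the rate that replaces $\Gamma_0$ when the golden rule fails.

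For the WBRM the strength function obeys a nonlinear integral equation, whose solution is a Lorentzian for weak interaction and a semicircle for strong interaction \cite{W55,FCIC}. The same equation underlies the theory of perturbed many-body relaxation of Dabelow and Reimann \cite{DR20,DVR20}. There the strong-coupling limit is described by the Bessel law, the Fourier transform of the semicircle, and the general case is solved numerically. Rigorous results on the golden-rule stage are available for full Wigner matrices \cite{EHRR,EHK}. The Bessel law has a $t^{-3}$ tail and contains no exponential stage. To our knowledge, this stage has not been determined at strong coupling.

Below we determine it, with proofs, for a general band profile. We obtain the crossover function in closed form, together with the crossover time and the decay rate. In particular, the crossover time turns out to depend on the interaction strength. The results are stated in Secs.~\ref{s:any} and \ref{s:main}, and Secs.~\ref{s:app}--\ref{s:exact} contain the proof for strong interaction.

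\section{Return probability and strength function}

We consider the Hamiltonian
\begin{equation}
H_{ij}=\epsilon_j\delta_{ij}+V_{ij},\qquad
\langle V_{ij}^2\rangle=\frac{2\Delta^2}{b}\,f\Big(\frac{2(i-j)}{b}\Big),\qquad |i|,|j|\le N ,
\end{equation}
where $V$ is real symmetric with independent centered Gaussian entries. The profile $f$ is an even, bounded, Riemann integrable probability density supported in $[-1,1]$, continuous and positive at $0$. The levels have mean spacing $D$, and $\epsilon_0=0$. We put
\begin{equation}
w=\frac{\Delta_V}{2}=\frac{bD}{2},\qquad m=\int s^2f(s)\,ds,\qquad \varphi(\xi)=\int e^{-i\xi s}f(s)\,ds .
\end{equation}
The model of Refs.~\cite{W55,IC05} has $f=1/2$, $m=1/3$ and $\Gamma_0=2\pi\Delta^2/\Delta_V$. We let $b\to\infty$ and $N/b\to\infty$ at fixed $\Delta$ and $w$. We assume that $\max_{|j|\le kb}|\epsilon_j-jD|\to0$ for each $k$. This holds for equidistant levels and, in probability, for Poisson ones.

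In this limit $\langle0|e^{-iHt}|0\rangle$ converges in probability to the solution of
\begin{equation}
\dot A(t)=-\Delta^2\int_0^t\varphi(ws)A(s)A(t-s)\,ds,\qquad A(0)=1 .
\label{volt}
\end{equation}
The function $A$ is real, and $W_0=A^2$. This fact is known \cite{W55,FCIC,Sh96}, and we recall the argument. Expand the amplitude in $V$ and average by Wick's theorem. The term of order $2n$ is bounded by $(C\Delta^2t^2)^n/n!$, so the limit can be taken term by term. Walks of $2n$ steps that visit at most $n$ sites contribute $O(1/b)$. The remaining walks go around a tree and correspond to noncrossing pairings, in which a pair at times $s<s'$ gives the factor $-\Delta^2\varphi(w(s'-s))$. Separating the first pair yields Eq.~(\ref{volt}). Finally, the matrix $\int_0^te^{-iHs}|0\rangle\langle0|e^{-iH(t-s)}ds$ has Hilbert--Schmidt norm at most $t$. By the Gaussian Poincar\'e inequality, the variance of the amplitude is therefore $O(\Delta^2t^2/b)$.

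Equation (\ref{volt}) is of the type introduced by Kraichnan \cite{K61}; the version with the opposite sign, whose solutions grow, was analyzed in Ref.~\cite{GM05}. At small times it gives
\begin{equation}
A(t)=1-\tfrac12\Delta^2t^2+\tfrac1{24}\Delta^2(2\Delta^2+mw^2)\,t^4+\dots
\end{equation}
The quartic term has the Gaussian value only if $\Delta^2=mw^2$. For $f=1/2$ this means $\Gamma_0\approx1.8\Delta$, close to the coupling at which a nearly Gaussian strength function is reported in Ref.~\cite{IC05}.

In the proofs we use units with $\Delta=1$ and write $h=w/\Delta$. As a continuous limit of characteristic functions, $A(t)=\int e^{-iEt}P(dE)$ with a probability measure $P$ of variance one. This is the strength function. Its transform $G(z)=\int P(dE)/(z-E)=-i\int_0^\infty e^{izt}A(t)dt$ satisfies Wigner's equation
\begin{equation}
G\,(z-KG)=1,\qquad Ku(z)=\int u(z-hs)f(s)\,ds,\qquad \im z>0 .
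\label{wig}
\end{equation}
The operator $K$ acts on each horizontal line. It is self-adjoint on $L^2$, with a bounded nonnegative kernel of range $h$.

\section{Exponential decay at any interaction strength}
\label{s:any}

We first show that for every $\Delta,w>0$ there are $C,\gamma>0$ such that
\begin{equation}
W_0(t)\le Ce^{-\gamma t}\qquad(t\ge0).
\label{any}
\end{equation}
Thus neither the sharp edges of the band nor a large coupling produce a power-law tail. We use the positivity argument developed for quadratic vector equations in Ref.~\cite{AEK}. In this section constants may depend on $h$.

Let $z=x+i\eta$ with $0<\eta\le1$, and $v=-\im G>0$. Equation (\ref{wig}) gives $v=|G|^2(\eta+Kv)$. The symmetric operator $|G|K|G|$ therefore maps $v/|G|$ to a function not exceeding it, and has norm at most one by the Schur test. Testing it on the indicator of a short interval $I$, on which the kernel of $K$ is bounded below, gives $\int_I|G|dx\le C$. Hence $|KG|\le C$, so that $|G|\ge1/(|z|+C)$ and $v\ge Kv/(|z|+C)^2$. We iterate the last inequality and use $\int_{-4}^4v\,dx\ge1$, which follows from Chebyshev's inequality for $P$. This bounds $v$ and $Kv$ from below on every bounded interval, uniformly in $\eta$. Since $|G|\le1/Kv$, we conclude that $|G|\le C/(1+|z|)$.

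Now $KG$ is the Poisson integral of a bounded uniformly continuous function. So $G(x+i\eta)$ converges uniformly, as $\eta\to0$, to a solution of Eq.~(\ref{wig}) on the real axis with $v=|G|^2Kv>0$.

The linearization at this solution is $1-G^2K$. On the space $C_0$ of continuous functions vanishing at infinity, $G^2K$ is compact. Suppose that $u=G^2Ku$ with $0\ne u\in C_0$. Then $u$ is integrable and
\[
\int|u|\,Kv\le\int|G|^2(K|u|)\,Kv=\int v\,K|u|=\int|u|\,Kv .
\]
Hence $|Ku|=K|u|$ and $|u|=|G|^2K|u|$ everywhere. The zero set of $u$ is then open and closed, so it is empty, and $Ku(x)$ has the phase of $u(x)$. This forces $G^2>0$, contrary to $v>0$. Thus $1-G^2K$ is invertible.

By the implicit function theorem, $g=1/(x+\zeta-Kg)$ has a locally unique solution in $C_0$, holomorphic in $\zeta$ near $0$. For small $\im\zeta>0$ it equals $G(x+\zeta)$. It therefore continues $G$ to a strip below the real axis, where $G-1/(z+i)=O(|z|^{-2})$. Moving the contour in
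\begin{equation}
A(t)=\frac{i}{2\pi}\int G(z)\,e^{-izt}dz\qquad(t>0)
\label{inv}
\end{equation}
into this strip proves Eq.~(\ref{any}).

\section{Strong interaction: the crossover function}
\label{s:main}

For $h=0$ the solution of Eq.~(\ref{wig}) is $G_0(z)=(z-\sqrt{z^2-4})/2$, which gives $A=J_1(2t)/t$. The slow decay comes from the branch points $z=\pm2$, and a small $h$ matters only near them. Define
\begin{equation}
\mu=\kappa^5=\frac{mw^2}{2\Delta^2},\qquad
t_c=\frac1{\kappa^2\Delta}=\Big(\frac{2}{mw^2}\Big)^{2/5}\Delta^{-1/5}.
\label{tc}
\end{equation}
If we replace $K$ by $1+\mu\partial_z^2$ and put $z=2+\kappa^2x$, $G=1-\kappa y(x)$, the leading order of Eq.~(\ref{wig}) is the first Painlev\'e equation,
\begin{equation}
y''=y^2-x .
\label{PI}
\end{equation}
Matching with $G_0$ requires $y\sim\sqrt x$ in the upper half-plane. This selects a tritronqu\'ee solution. The same solution smooths a square-root singularity in nonlinear dispersive waves \cite{DGK}, and appears at the spectral edge of a multichannel random Schr\"odinger operator \cite{FLD}.

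We need the following published facts. The equation $Y''=6Y^2-Z$ has a unique solution with $Y\sim-\sqrt{Z/6}$ in $|\arg Z|<4\pi/5$, and this solution has a full asymptotic expansion, uniform in closed subsectors \cite{JK01}. It is meromorphic, with $Y=(Z-Z_0)^{-2}+O((Z-Z_0)^2)$ near each pole $Z_0$. It has no poles in $|\arg Z|\le4\pi/5$ \cite{CHT}. The pole closest to the origin is at $-2.38417$, to within $10^{-5}$ \cite{AT16}.

We set $y(x)=6\lambda^2Y(\lambda x)$ with $\lambda=6^{-1/5}e^{-2\pi i/5}$. This function solves Eq.~(\ref{PI}), and for $-2\pi/5<\arg x<6\pi/5$,
\begin{equation}
y\sim\sqrt x\,\Big(1-\sum_{n\ge1}q_nx^{-5n/2}\Big),\qquad
q_1=\frac18,\qquad
q_n=\frac{25(n-1)^2-1}{8}\,q_{n-1}+\frac12\sum_{k=1}^{n-1}q_kq_{n-k}.
\label{asy}
\end{equation}
Its poles lie in the sector $-4\pi/5<\arg x<-2\pi/5$, and the one closest to the origin is $p_1\approx3.4117\,e^{-3\pi i/5}$. Let $c_*$ be the distance from the real axis to the set of poles, and let $\Pi$ be the finite set of poles at this distance. Then $|p_1|\sin(\pi/5)\le c_*\le|p_1|\sin(2\pi/5)$, that is,
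\begin{equation}
2.00<c_*<3.25 .
\label{cstar}
\end{equation}
The computed pole pattern \cite{FW11} indicates that $\Pi=\{p_1\}$ and $c_*\approx3.245$. Our proofs do not use this.

The crossover function is
\begin{equation}
\Phi(\tau)=\frac{e^{-i\pi/4}}{\sqrt{\pi\tau}}\int_{-\infty}^{\infty}y''(x)\,e^{-ix\tau}dx
=1+2\sqrt\pi\sum_{n\ge1}\frac{q_n\,e^{-5\pi in/4}}{\Gamma\big((5n-1)/2\big)}\,\tau^{5n/2}.
\label{Phi}
\end{equation}
To justify the series, note that $\tilde y=y-\sqrt x=O(|x|^{-2})$ obeys $\tilde y=(\tilde y''-\tilde y^2-x^{-3/2}/4)/(2\sqrt x)$. Writing $\tilde y=\int_0^\infty e^{ix\tau}q(\tau)d\tau$ turns this into a Volterra equation with the locally integrable kernel $\tau^{-1/2}$, which has at most one continuous solution. By induction, $q_n\le4^n[(n-1)!]^2/32$. The termwise transform of Eq.~(\ref{asy}) therefore converges for all $\tau$, and by the recursion it solves the Volterra equation. This gives the series. Up to normalization, the $q_n$ also appear in the moments of the Wiener index of random trees \cite{J03,CJ04}, as the tree expansion behind Eq.~(\ref{volt}) would suggest.

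For large $\tau$ we move the contour just below $\Pi$. Since $y=6(x-p)^{-2}+O((x-p)^2)$ near a pole $p$, we get
\begin{equation}
\Phi(\tau)=12\sqrt\pi\,e^{-i\pi/4}\,\tau^{5/2}\sum_{p\in\Pi}e^{-ip\tau}+O(e^{-c'\tau})\qquad\text{for some }c'>c_* .
\label{Phiinf}
\end{equation}

\emph{Main result. For each $c\in(0,c_*)$ there are $\kappa_0,C>0$, depending only on $c$ and $f$, such that for $\kappa<\kappa_0$,}
\begin{align}
\Big|A(t)-\frac{J_1(2\Delta t)}{\Delta t}\Big|&\le C\kappa^3 &&(t\ge0),
\label{main1}\\
\Big|A(t)-\frac{\re\big[e^{-2i\Delta t+3\pi i/4}\,\Phi(t/t_c)\big]}{\sqrt\pi\,(\Delta t)^{3/2}}\Big|
&\le C\big[(\Delta t)^{-5/2}+\kappa^{7/2}\big]e^{-ct/t_c} &&(\Delta t\ge1).
\label{main2}
\end{align}

Let us see what this implies. For $t\ll t_c$ the Bessel law holds, with its zeros and its $t^{-3}$ envelope. At $t\sim t_c$ the amplitude is of order $\kappa^3$, so the relative error in Eq.~(\ref{main2}) is $O(\kappa^{1/2})$. The envelope of $W_0$ is then multiplied by
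\[
|\Phi(\tau)|^2=1-\sqrt{\pi/8}\;\tau^{5/2}+O(\tau^5),\qquad\tau=t/t_c ,
\]
where the profile enters only through the time scale. For $t\gg t_c$, Eq.~(\ref{Phiinf}) gives the exponential stage,
\begin{equation}
A(t)=\frac{6mw^2}{\Delta}\;t\,e^{-\Gamma_*t/2}\Big[\sum_{p\in\Pi}\sin\Big(2\Delta t+\frac{t}{t_c}\re p\Big)+o(1)\Big],\qquad
\Gamma_*=\frac{2c_*}{t_c}.
\label{expo}
\end{equation}
This holds as $\kappa\to0$ and $t/t_c\to\infty$ with $t\le k\,t_c\ln(1/\kappa)$, for any fixed $k\ge1$. Indeed, with $c=c_*-1/(4k)$, the error in Eq.~(\ref{main2}) is $O(\kappa^{1/4})$ times the prefactor in Eq.~(\ref{expo}). Thus the exponential law is established until $W_0$ has fallen below any prescribed power of $\Delta_V/\Delta$.

Applying Eq.~(\ref{main2}) with a slightly larger $c$ also gives, for all times,
\begin{equation}
W_0(t)\le C\,(1+\Delta t)^{-3}\,e^{-2ct/t_c}\qquad(c<c_*).
\label{upper}
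\end{equation}
By Eq.~(\ref{expo}), no such bound holds with $c>c_*$, even if $C$ is allowed to grow as a power of $\Delta/\Delta_V$.

For the model of Ref.~\cite{IC05} we obtain
\begin{equation}
t_c=24^{2/5}\,\Delta^{-1/5}\Delta_V^{-4/5},\qquad
\Gamma_*=2\cdot24^{-2/5}c_*\;\Delta^{1/5}\Delta_V^{4/5}.
\end{equation}
By Eq.~(\ref{cstar}) the coefficient in $\Gamma_*$ lies between $1.12$ and $1.83$, and it is $1.82$ if $\Pi=\{p_1\}$. The exponential stage starts parametrically earlier than $2\pi/\Delta_V$. Its rate is smaller than $\Gamma_0$ by a factor of order $(\Delta_V/\Delta)^{9/5}$.

\section{Approximate solution of Wigner's equation}
\label{s:app}

We now prove Eqs.~(\ref{main1}) and (\ref{main2}). Fix $c\in(0,c_*)$ and work in the strip $-c\kappa^2\le\im z\le4$. The symbols $\lesssim$, $\asymp$ and $O$ involve constants that depend only on $c$ and $f$, and $\kappa$ is small. Note that $h\asymp\kappa^{5/2}$. Put
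\[
z_*=z+4i\kappa^2,\qquad \ell_\pm=|z_*\mp2|,\qquad \omega=\sqrt{\ell_+\ell_-},\qquad a_0=G_0(z_*).
\]
Since $c<3.25$, we have $\im z_*\gtrsim\kappa^2$ and $\omega\gtrsim\kappa$. Over a distance $h$, the quantities $\ell_\pm$ change by a bounded factor.

We replace each square root in $G_0$ by the Painlev\'e function:
\begin{equation}
a(z)=\frac{z-R_+(z)R_-(z)}{2},\qquad
R_+(z)=\kappa\,y\Big(\frac{z-2}{\kappa^2}\Big),\qquad
R_-(z)=i\,\overline{R_+(-\bar z)} .
\end{equation}
The function $a$ is holomorphic in the strip, and $a(-\bar z)=-\overline{a(z)}$. From Eqs.~(\ref{PI}) and (\ref{asy}),
\begin{equation}
R_+^2=z-2+\mu R_+'',\qquad
|R_\pm^{(k)}|\lesssim\ell_\pm^{1/2-k},\qquad
|R_\pm-\sqrt{z_*\mp2}|\lesssim\kappa^2\ell_\pm^{-1/2}.
\label{Rb}
\end{equation}
On the real axis and away from $\pm2$, we also have $R_\pm=\sqrt{z\mp2}+O(\mu\ell_\pm^{-2})$. In particular, $a=G_0+O(\mu|z|^{-3/2})$ for $|z|\ge5$, and this estimate can be differentiated. Using it for $|z|\ge5$ and Eq.~(\ref{Rb}) for $|z|\le5$, we find
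\begin{equation}
|a|\asymp(1+|z|)^{-1},\qquad
|a-a_0|+|a^{-1}-a_0^{-1}|\lesssim\kappa^2(\omega+\omega^{-1}).
\label{aa0}
\end{equation}

The residual of Eq.~(\ref{wig}) is
\[
\rho=a(z-Ka)-1=\tfrac14\big(z^2-4-R_+^2R_-^2\big)-a\,(K-1)a .
\]
Let $\re z\ge0$, $|z|\le5$ and $\ell=\ell_+\asymp\omega^2$. There $R_-^2=z+2+O(\mu)$ and $R_-=2+O(\ell)$. So the first term of $\rho$ is $-\mu R_+''+O(\mu\ell^{-1/2})$. Next, $a=1+O(\ell^{1/2})$ and $a''=-R_+''+O(\ell^{-1/2})$. Since $f$ is even, $(K-1)a=\mu a''+O(\mu^2\ell^{-7/2})$. As $\mu\lesssim\ell^{5/2}$, the second term of $\rho$ is $\mu R_+''+O(\mu/\ell)$, and the leading parts cancel. The case $\re z\le0$ follows by symmetry. For $|z|\ge5$ both terms are $O(\mu|z|^{-1/2})$. Altogether,
\begin{equation}
|\rho|\lesssim\mu\,(\omega^{-2}+\omega^{-1/2}).
\label{res}
\end{equation}

On a line $z=x+i\eta$ of the strip we use the norms $\|u\|_\pm=\|\omega^{\pm1/2}u\|_{L^2(dx)}$. Since $\int(\omega^{-5}+\omega^{-2})dx\lesssim\kappa^{-3}$, Eq.~(\ref{res}) gives $\|\rho\|_-\lesssim\kappa^{7/2}$. The function $a+u$ solves Eq.~(\ref{wig}) on the line if and only if
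\begin{equation}
Lu=-\rho-\rho u/a+u\,Ku,\qquad L=a^{-1}-aK .
\label{fix}
\end{equation}

\section{Stability of the approximate solution}

The central step is the estimate
\begin{equation}
\|u\|_+\lesssim\|Lu\|_- ,
\label{stab}
\end{equation}
uniformly over the lines of the strip. We first reduce it to the neighborhoods of $\pm2$, and then treat these by means of Eq.~(\ref{PI}).

Because $f$ is a density, there is $\delta\in(0,1]$ with $\varphi\ge-1+\delta$, and $1-\varphi(\xi)\gtrsim\min(\xi^2,1)$. Hence $-1+\delta\le K\le1$. For a real bounded Lipschitz function $\beta$, symmetrizing the kernel of $K$ gives
\begin{align*}
\re\langle u,i\beta Ku\rangle&=O(h\,{\rm Lip}\,\beta)\,\|u\|_2^2,\\
\re\langle u,\beta Ku\rangle&=\langle\sqrt\beta\,u,K\sqrt\beta\,u\rangle+O(h\,{\rm Lip}\,\beta)\,\|u\|_2^2\qquad(\beta\ge0).
\end{align*}
The second line uses $(\sqrt{\beta(x)}-\sqrt{\beta(x')})^2\le|\beta(x)-\beta(x')|$.

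Write $a_0=re^{-i\theta}$ with $r<1$ and $0<\theta<\pi$. From $z_*=a_0+a_0^{-1}$ and $\omega=|a_0^{-1}-a_0|$ we have
\[
x=(r^{-1}+r)\cos\theta,\qquad
\omega\le|\cos\theta|\,(r^{-1}-r)+\sin\theta\,(r^{-1}+r).
\]
Let $\sigma(x)=\max(-1,\min(x,1))$ and $L_0=a_0^{-1}-a_0K$. The real part of $(\sigma-i)a_0$ is $\beta_1-\beta_2$, where $\beta_1=\sigma r\cos\theta\ge0$ and $\beta_2=r\sin\theta\ge0$. Since $|a_0'|=r/\omega\lesssim1/\kappa$, the errors in the two identities above are $O(\kappa^{3/2})\|u\|_2^2=O(\kappa^{1/2})\|u\|_+^2$. With $\tilde u=\sqrt{\beta_1}\,u$ we obtain
\[
\re\langle u,(\sigma-i)L_0u\rangle\ge\int U|u|^2dx+\langle\tilde u,(1-K)\tilde u\rangle-C\kappa^{1/2}\|u\|_+^2 ,
\]
where
\[
U=\sigma\cos\theta\,(r^{-1}-r)+\sin\theta\,\big(r^{-1}-(1-\delta)r\big).
\]
The last bracket is at least $\frac\delta2(r^{-1}+r)$. If $|x|\ge1$, then $\sigma\cos\theta=|\cos\theta|$. If $|x|<1$, then $|\cos\theta|\le\sin\theta$. In both cases $U\ge\delta\omega/4$. Passing from $L_0$ to $L$ by Eq.~(\ref{aa0}) gives
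\begin{equation}
\frac\delta5\|u\|_+^2+\langle\tilde u,(1-K)\tilde u\rangle
\le\sqrt2\,\|u\|_+\|Lu\|_-+C\kappa^2\int\omega^{-1}|u|^2dx .
\label{gard}
\end{equation}

Suppose that Eq.~(\ref{stab}) fails. Then there is a sequence $\kappa\to0$, with lines $\eta$ and functions $u$, such that $\|u\|_+=1$ and $\|Lu\|_-\to0$. The last term of Eq.~(\ref{gard}) stays bounded away from zero. The region $\omega\ge T\kappa$ contributes at most $C/T^2$ to it. For a fixed large $T$, therefore, $\kappa\int_{\omega<T\kappa}|u|^2dx\gtrsim1$. The region $\omega<T\kappa$ lies within $O(\kappa^2)$ of $\pm2$. After passing to a subsequence and using the symmetry, we may assume that $\eta/\kappa^2\to\eta_0\in[-c,\infty)$ and that a fixed part of this integral comes from the neighborhood of $+2$.

Set $\psi(s)=\kappa^{3/2}u(2+\kappa^2s)$, and define $\tilde\psi$ from $\tilde u$ in the same way. These functions are bounded in $L^2(ds)$, and $\beta_1\to1$ uniformly for bounded $s$. The right side of Eq.~(\ref{gard}) is bounded and $h^2/\kappa^4\asymp\kappa$. So the Fourier transform of $\tilde\psi$ obeys
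\[
\int\min(k^2,\kappa^{-1})\,|{\cal F}\tilde\psi(k)|^2dk\lesssim1 .
\]
Hence a subsequence of the $\psi$ converges in $L^2_{\rm loc}$, and the limit is a nonzero function in $L^2(\mathbb R)$, again denoted by $\psi$. We have $a^{-1}L=(a^{-2}-1)+(1-K)$. For bounded $s$, $(a^{-2}-1)/\kappa\to2y(s+i\eta_0)$, and on test functions $(1-K)/\kappa\to-\partial_s^2$. Since $\omega\asymp\kappa$ for bounded $s$, the condition $\|Lu\|_-\to0$ gives
\begin{equation}
\psi''=2\,y(s+i\eta_0)\,\psi .
\label{lin}
\end{equation}

This equation has no nonzero square-integrable solution. Indeed, $\psi$ extends holomorphically to the half-plane $\im x>-c_*$ of the variable $x=s+i\eta_0$, where $2y=2\sqrt x+O(|x|^{-2})$. Let $\xi=(4\sqrt2/5)\,x^{5/4}$. By the Liouville--Green theorem \cite{Olver}, the solution that decays as $s\to+\infty$ behaves as $x^{-1/8}e^{-\xi}$, and this form remains valid for $0\le\arg x\le2\pi/5$. The solution that decays as $s\to-\infty$ behaves as $x^{-1/8}e^{+\xi}$, and this form is valid for $2\pi/5\le\arg x\le\pi$. At each end, all solutions not proportional to the decaying one grow exponentially. On the ray $\arg x=2\pi/5$, where $\xi$ is imaginary, the two forms are linearly independent. So no nonzero solution decays at both ends. This contradiction proves Eq.~(\ref{stab}).

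Finally, $aL=1-a^2K$, and $a^2K$ is a Hilbert--Schmidt operator in the space with norm $\|\cdot\|_+$. Multiplication by $a^{-1}$ maps this space onto the one with norm $\|\cdot\|_-$. By the Fredholm alternative $L$ is onto, and by Eq.~(\ref{stab}) its inverse is bounded uniformly in $\kappa$ and $\eta$.

\section{Exact solution and its Fourier transform}
\label{s:exact}

Since $f$ is bounded, $\|Ku\|_\infty\lesssim h^{-1/2}\|u\|_2\lesssim\kappa^{-7/4}\|u\|_+$. Together with Eq.~(\ref{res}) this gives
\[
\|u_1Ku_2\|_-\lesssim\kappa^{-11/4}\|u_1\|_+\|u_2\|_+,\qquad
\|\rho u/a\|_-\lesssim\kappa^2\|u\|_+ .
\]
After applying $L^{-1}$, Eq.~(\ref{fix}) is thus a contraction in the ball $\|u\|_+\le\kappa^3$. Its unique solution there satisfies
\begin{equation}
\|u\|_+\lesssim\kappa^{7/2},\qquad
a+u=\frac{a}{1+\rho-aKu}=a\,\big[1+O(\kappa^{7/4})\big].
\label{sol}
\end{equation}

We must check that these solutions, constructed line by line, continue $G$. Let $u_\zeta(x)$ be the solution on the line $z=x+\zeta$, with complex $\zeta$ in the strip. For fixed $\kappa$, the norms for different $\zeta$ are equivalent, and Eq.~(\ref{fix}) depends holomorphically on $\zeta$. Its linearization at $u_\zeta$ is a small perturbation of $L$. By the implicit function theorem and uniqueness, $u_\zeta$ is holomorphic in $\zeta$, and $u_{\zeta+s}(x)=u_\zeta(x+s)$ for real $s$. So the functions $Ku$ on all lines are restrictions of the single holomorphic function $\zeta\mapsto(Ku_\zeta)(0)$. By Eq.~(\ref{sol}), $\tilde G=a+u$ is holomorphic as well.

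On the line $\im z=3$ we have $|\tilde G|\le1/2$ and $|G|\le1/3$, while Eq.~(\ref{wig}) gives $\tilde G-G=\tilde G\,G\,K(\tilde G-G)$. Hence $\tilde G=G$. In particular, for bounded $s$ the density of the strength function near the edge is
\begin{equation}
P(2+\kappa^2s)=\frac\kappa\pi\,\big[\im y(s)+O(\kappa^{3/4})\big].
\end{equation}

To return to the time domain we need the $L^1$ norm of $u$. On $|x|\le5$, the Cauchy--Schwarz inequality bounds it by $C\|u\|_+$, because $\omega^{-1}$ has a bounded integral there. On $|x|>5$, Eq.~(\ref{sol}) gives $|u|\lesssim|a\rho|+|a|^2|Ku|$, whose integral is $O(\mu+\|u\|_+)$. Therefore, on each line,
\begin{equation}
\int|G-a|\,dx\lesssim\kappa^{7/2}.
\label{L1}
\end{equation}
On the real axis $|a-G_0|\lesssim\mu(\ell_+^{-2}\ell_-^{1/2}+\ell_-^{-2}\ell_+^{1/2})$, so $\int|a-G_0|dx\lesssim\kappa^3$. With Eqs.~(\ref{inv}) and (\ref{L1}), this proves Eq.~(\ref{main1}).

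For Eq.~(\ref{main2}), move the contour in Eq.~(\ref{inv}) to $\im z=-c\kappa^2$. This is allowed since $G=O(1/|z|)$ in the strip. Using Eq.~(\ref{L1}) and integrating by parts twice,
\[
A(t)=-\frac{i}{2\pi t^2}\int a''(z)\,e^{-izt}dz+O\big(\kappa^{7/2}e^{-c\kappa^2t}\big).
\]
Write $a=-R_+-iR_-+Q$. By the definition (\ref{Phi}), the term $-R_+$ contributes exactly
\[
\frac{e^{-2it+3\pi i/4}}{2\sqrt\pi\,t^{3/2}}\;\Phi(\kappa^2t),
\]
and the term $-iR_-$ contributes the complex conjugate. Near $z=2$ we have $Q=z/2+R_+(1-R_-/2)+iR_-$ with $1-R_-/2=O(\ell_+)$. From this and the symmetry, $Q''=O(|x\mp2|^{-1/2})$ and $Q'''=O(|x\mp2|^{-3/2})$ near $\pm2$. At infinity, $Q''=O(|x|^{-3/2})$ and $Q'''=O(|x|^{-5/2})$. We estimate the integral of $Q''e^{-izt}$ directly on $|x\mp2|\le1/t$, and integrate by parts once elsewhere. For $t\ge1$ the result is $O(t^{-1/2}e^{-c\kappa^2t})$, which contributes $O(t^{-5/2}e^{-c\kappa^2t})$ to $A(t)$. Restoring $\Delta$ completes the proof of Eq.~(\ref{main2}).

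\section{Conclusion}

We have determined the return probability of Wigner band random matrices at strong interaction. The initial stage follows the Bessel law and lasts until $t_c\propto\Delta^{-1/5}\Delta_V^{-4/5}$. The crossover is described by the function (\ref{Phi}), the same for all band profiles. It leads to oscillations whose envelope decays as $t^2e^{-\Gamma_*t}$, with $\Gamma_*\propto\Delta^{1/5}\Delta_V^{4/5}$ fixed by the poles of the Painlev\'e transcendent. For this model, the exponential stage expected in Ref.~\cite{IC05} is thereby established, while the Gaussian stage and the coupling-independent crossover time do not extend to strong interaction. Since $W_0(t)$ is the response factor of Refs.~\cite{DR20,DVR20}, the result also gives the long-time behavior of that theory for strong banded perturbations.

The results have some limits. The band size is taken to infinity first, and the small parameter $\kappa\propto(\Delta_V/\Delta)^{2/5}$ decreases slowly. For times beyond $k\,t_c\ln(1/\kappa)$, with $k$ arbitrary but fixed, we have proved the upper bound (\ref{upper}) but no matching lower bound. The value $c_*\approx3.245$, unlike the bounds (\ref{cstar}), relies on published numerical data for the poles. Finally, our argument uses the independence of the matrix elements, so it does not apply to the two-body random interaction model.

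\end{document}
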